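\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\mso}{\textsc{mso}}
\newcommand{\ends}[1]{{\vdash}#1{\dashv}}
\newcommand{\smallparagraph}[1]{\smallskip\noindent\textbf{#1.}\ }

\title{Single-use automata and transducers for arbitrary atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A register automaton is single-use if reading a register erases it. Boja\'nczyk and Stefa\'nski showed that such automata have a robust theory when equality is the only relation on the data values. We remove this assumption. For data values from an arbitrary relational structure we prove that: (a) five models of language acceptors are equivalent, among them one-way and two-way single-use automata; (b) single-use Mealy machines have Krohn-Rhodes decompositions; (c) five models of transducers are equivalent, among them a variant of \mso{} transductions. For oligomorphic structures, such as the ordered rationals, we give an algebraic condition on orbit-finite monoids that characterises the single-use languages. We also answer a question of Boja\'nczyk and Stefa\'nski: over data with equality only, it is decidable whether a deterministic one-way register automaton is equivalent to a single-use one.
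\end{abstract}

\section{Introduction}

A regular language over a finite alphabet can be given by a one-way automaton, a two-way automaton, a monoid or a formula, and the choice does not matter. For words built from an infinite set of atoms, as read by the register automata of Kaminski and Francez~\cite{KF}, each choice gives a different class. Boja\'nczyk and Stefa\'nski~\cite{BS} restored the equivalences by means of the \emph{single-use restriction}, under which a register loses its value whenever it is read. They proved that five models of acceptors coincide, together with a Krohn-Rhodes theorem and a similar result for transducers.

These theorems assume that equality is the only relation on the atoms. In this paper the atoms form \emph{any} infinite relational structure. Examples are $(\Q,<)$, the Rado graph, and the integers with the graphs of addition and multiplication. The following example shows that already an order affects both the proof and the statement of the main theorem in~\cite{BS}.

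\begin{example}\label{ex:intro}
Let the atoms be $(\Q,<)$. A single-use automaton recognises the strictly increasing words, by loading each letter twice, once for each neighbour. In the syntactic monoid of this language, an increasing word is represented by its first and last letters. The elements $(0,1),(0,2),(0,3),\ldots$ form an infinite chain in the infix order. The proofs in~\cite{BS} are by induction on the height of this order, so they do not apply.

Now consider the words whose first letter is a largest one. An orbit-finite monoid recognises this language: it stores the maximum and whether the word begins with it. (The maximum monoid is pointed out as an obstacle in~\cite[Appendix~B.2]{BS}.) No single-use automaton recognises it, see Example~\ref{ex:max}.
\end{example}

The main result, Theorem~\ref{thm:main} in Section~\ref{sec:languages}, is that for every structure the following models define the same languages:
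\begin{enumerate}
\item one-way single-use automata;
\item two-way single-use automata;
\item orbit-finite monoids over the random structure for a finite part of the vocabulary;
\item rigidly guarded \mso;
\item regular list functions with atoms.
\end{enumerate}
The random structure with equality only is a pure set, so the theorem of~\cite{BS} is a special case. One can also ask about orbit-finite monoids over the given atoms, which makes sense when the atoms are oligomorphic. Theorem~\ref{thm:local} shows that single-use automata correspond exactly to the monoids that we call \emph{local}. Theorem~\ref{thm:decide} solves the decision problem left open in~\cite[Section~3]{BS}.

In Section~\ref{sec:kr} we show that the Krohn-Rhodes decomposition of single-use Mealy machines holds for every structure, with the same prime functions. In Section~\ref{sec:transducers} we do the same for the four equivalent transducer models of~\cite{BS}. We add a fifth, rigidly guarded \mso{} transductions, which is left there as future work for equality atoms.

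The results about machines use no semigroup theory. They rest on one combinatorial observation: the tests that a single-use automaton could perform on a word cannot be deeply nested (Lemma~\ref{lem:nesting}). This takes the place of the height of the monoid.

\smallparagraph{Earlier work}
Orbit-finite monoids were introduced in~\cite{Boj13}. Colcombet, Ley and Puppis~\cite{CLP} proved them equivalent to rigidly guarded \mso{} for equality atoms. Stefa\'nski's thesis~\cite{Ste} develops~\cite{BS} further, again for equality atoms. It uses a locality condition on semigroup transductions, which is different from the condition on monoids used here. The closest work on other atoms is by Boja\'nczyk, Nguy\~{\^e}n and Stefa\'nski~\cite{BNS}. They build a linearly typed category of single-use functions over any relational structure, convert automata to monoids in that category, and decide emptiness of two-way automata under further assumptions on the structure. They note that the Krohn-Rhodes construction of~\cite{BS,Ste} does not work beyond equality. Our constructions use the profiles of Shepherdson~\cite{She}, as adapted in~\cite{BS}, and layered factorisations in the tradition of Simon and Colcombet~\cite{Sim,Col}. Other borrowed ideas are credited where they appear.

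The main text contains the definitions, the theorems and the central construction. The remaining proofs are in the appendix.

\section{Automata and transducers over a relational structure}\label{sec:model}

Fix an infinite relational structure $\A$, whose elements are called \emph{atoms}. Its vocabulary contains equality and may be infinite. Each machine or formula mentions finitely many relations. We speak of \emph{equality atoms} if there are no other relations.

A \emph{polynomial set} is a disjoint union $\A^{d_1}+\cdots+\A^{d_n}$. An element consists of a \emph{tag}, which names a summand, and a tuple of atoms. Up to the obvious bijections, polynomial sets are closed under products and disjoint unions. All alphabets are polynomial sets.

A function $\Sigma\to\Gamma$ or $\Sigma\to\Gamma^*$ is \emph{definable} if the input tag and the truth values of finitely many atomic formulas on the input tuple determine the output tags and, for each output coordinate, an input coordinate to be copied there. Its extension to $\Sigma^*$ is a \emph{definable homomorphism}. For equality atoms, the definable functions are the equivariant functions of~\cite{BS}.

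\begin{definition}\label{def:model}
A \emph{two-way single-use transducer} has finitely many states and registers, and a head on the word $\ends w$. It starts on $\vdash$ with empty registers. Each state carries one of the following instructions, and a successor state for each possible result.
\begin{enumerate}
\item Branch on the tag under the head.
\item Load the $j$-th atom of the letter under the head into a register.
\item Test a relation of $\A$ on distinct registers, and \emph{empty these registers}.
\item Output a letter with a given tag and atoms from distinct registers, and \emph{empty these registers}.
\item Move the head left or right.
\item Accept or reject.
\end{enumerate}
\end{definition}

A run is rejecting if it loops, leaves the word, or refers to a missing atom. We assume that the state determines which registers are empty. In~\cite{BS}, instructions may also apply equivariant functions. This gives the same expressive power, since one can keep a fixed number of copies of each register.

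\smallparagraph{Special cases}
An \emph{automaton} has no output instructions, and a \emph{one-way} machine has no left moves. A \emph{single-use Mealy machine} has no endmarkers and no instructions of kinds 5 and 6. Instead, each output moves the head to the right. We only consider Mealy machines that compute total functions. A \emph{classical} Mealy machine has finite alphabets and no registers.

\smallparagraph{Occurrences and queries}
An \emph{occurrence} in a word is a position together with a coordinate of the letter in that position. It is convenient to regard registers as storing occurrences. A \emph{query} is a relation symbol applied to a tuple of occurrences; the word determines its answer. The phrase ``all queries'' refers to the finitely many relation symbols under consideration.

While the head stays in one position, each register is empty, unchanged, or stores an occurrence from this position. Hence every stay in a halting run lasts a bounded number of steps. Here and below, \emph{bounded} means independent of the input.

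\section{Languages recognised by single-use automata}\label{sec:languages}

\smallparagraph{Orbit-finite monoids}
We recall the standard notions~\cite{Boj19}. For a finite set $S$ of atoms, an \emph{$S$-automorphism} is an automorphism of the structure that fixes $S$ pointwise, and an \emph{$S$-orbit} is an orbit under such automorphisms. We say that $S$ \emph{supports} $x$ if all $S$-automorphisms fix $x$, and that $x$ is \emph{equivariant} if the empty set supports it. We write $\supp x$ for the intersection of all finite supports of $x$.

A countable structure is \emph{oligomorphic} if each of its finite powers has finitely many orbits. For such structures we assume that every equivariant relation has a quantifier-free definition, which can be arranged by enlarging the vocabulary. An \emph{orbit-finite set} is a set with an action of the automorphisms that has finitely many orbits and only finitely supported elements. An \emph{orbit-finite monoid} is such a set with an equivariant monoid operation. It \emph{recognises} the inverse images of equivariant subsets under equivariant morphisms.

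A structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. For a finite vocabulary $\sigma$, the \emph{random structure} $\G_\sigma$ is the countable homogeneous structure that embeds all countable $\sigma$-structures. It is oligomorphic.

Let $\sigma$ be a finite part of the vocabulary of $\A$. A \emph{copy} of a word $w$ is its image under an embedding into $\G_\sigma$ of the $\sigma$-structure on the atoms of $w$. All copies lie in one orbit. A language $L$ over $\A$ is \emph{recognised by an orbit-finite monoid over $\G_\sigma$} if such a monoid recognises a language $L'$ where $w\in L$ holds exactly when the copies of $w$ are in $L'$.

\smallparagraph{Logic}
\emph{Rigidly guarded \mso} is monadic second-order logic on the positions of $\ends w$, with order and tags, extended by \emph{guarded tests}
\[
\varphi(x_1,\ldots,x_r)\ \wedge\ R(x_1.j_1,\ldots,x_r.j_r).
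\]
Here $R$ is a relation of $\A$ and $x.j$ is the $j$-th atom in position $x$; the test is false if one of these atoms is missing. The guard $\varphi$ is a formula of the same logic with no other free variables. It must be \emph{rigid}: in every word, two tuples that satisfy $\varphi$ and agree on some coordinate are equal. For equality atoms this is the logic of~\cite{CLP}.

\smallparagraph{Main theorem about languages}
The list functions in the last item are recalled in Section~\ref{sec:transducers}.

\begin{theorem}\label{thm:main}
For every structure $\A$, polynomial set $\Sigma$ and language $L\subseteq\Sigma^*$, the following are equivalent:
\begin{enumerate}
\item a one-way single-use automaton recognises $L$;
\item a two-way single-use automaton recognises $L$;
\item an orbit-finite monoid over $\G_\sigma$ recognises $L$, for some finite part $\sigma$ of the vocabulary;
\item a sentence of rigidly guarded \mso{} defines $L$;
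\item the characteristic function of $L$ is a regular list function with atoms.
\end{enumerate}
\end{theorem}

The implication $1\Rightarrow2$ is trivial, and Section~\ref{sec:core} proves $2\Rightarrow1$ and $2\Rightarrow3$. For $3\Rightarrow1$, apply items 3 and 1 of Theorem~\ref{thm:local} below to $\G_\sigma$. The resulting automaton uses only relations from $\sigma$, so it can be run over $\A$, and it treats a word and its copies alike. Items 4 and 5 follow by applying Theorem~\ref{thm:transducers} to the function that outputs a single letter ``yes'' or ``no''.

\smallparagraph{Local monoids}
Suppose now that $\A$ is oligomorphic, and let $M$ be an orbit-finite monoid over $\A$ itself. Write $x\preceq y$ if $y=a\,\pi(x)\,b$ for some $a,b\in M$ and some automorphism $\pi$. This is the infix preorder taken up to automorphisms. A sequence $m_1,\ldots,m_n$ is \emph{weakly smooth} if $m_1\cdots m_n\preceq m_i$ for all $i$.

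A \emph{marked element} $\hat m$ is an element $m\in M$ together with an enumeration of $\supp m$. The \emph{local type} of a marked sequence $\hat m_1,\ldots,\hat m_n$ is the list of the orbits of the $n-1$ pairs $(\hat m_i,\hat m_{i+1})$.

\begin{definition}
An orbit-finite monoid is \emph{local} if the following holds whenever $\tau$ is the local type of some weakly smooth marked sequence: any two marked sequences of local type $\tau$, with the same first marked element and the same last marked element, have the same product.
\end{definition}

Two classes of oligomorphic structures admit sharper results.
\begin{itemize}
\item For finite sets of atoms $S\subseteq T$ and $C$, say that $C$ is \emph{free from $T$ over $S$} if $C\cap T=\emptyset$ and no relation holds for a tuple from $C\cup T$ that meets both $C$ and $T\setminus S$. A homogeneous structure with a finite vocabulary has \emph{free amalgamation} if, for all such $S\subseteq T$, every finite set disjoint from $S$ can be made free from $T$ over $S$ by an $S$-automorphism. Examples are the equality atoms, the Rado graph and all $\G_\sigma$.
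\item A structure is \emph{tame} if it satisfies two conditions. First, it has \emph{least supports}: $\supp x$ supports $x$ for every element of an orbit-finite set. Second, for every finite $S$ and tuple $\bar b$ of atoms outside $S$, one can choose for each finite $T\supseteq S$ a $T$-orbit $p_T$ inside the $S$-orbit of $\bar b$, so that $p_{T'}\subseteq p_T$ when $T\subseteq T'$, and $\pi(p_T)=p_{\pi(T)}$ for all $S$-automorphisms $\pi$.
\end{itemize}
The structure $(\Q,<)$ is tame. It has least supports by~\cite{BKL}. For $p_T$, place the atoms of $\bar b$ in each gap of $S$ below all atoms of $T$ in that gap.

\begin{theorem}\label{thm:local}
Let $\A$ be oligomorphic and let $L\subseteq\Sigma^*$ be equivariant.
\begin{enumerate}
\item A one-way single-use automaton recognises $L$ if and only if a local orbit-finite monoid over $\A$ does.
\item If $\A$ is tame, this happens if and only if the syntactic monoid of $L$ is orbit-finite and local.
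\item If $\A$ has free amalgamation, then it is tame and all orbit-finite monoids over $\A$ are local.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{ap:local}. It also shows that, over $(\Q,<)$, one can decide whether a language given by an orbit-finite monoid is single-use.

\begin{example}\label{ex:max}
Take the second language from Example~\ref{ex:intro}. The word $2\,0\,1\,0$ is syntactically equivalent to the word $2$, so its letters form a weakly smooth sequence in the syntactic monoid. The word $2\,0\,3\,0$ has the same local type and the same ends, but it is not in the language. The syntactic monoid is therefore not local, and the language is not single-use.
\end{example}

\smallparagraph{Deciding the single-use property}
The next theorem, proved in Appendix~\ref{ap:decide}, answers the question from~\cite[Section~3]{BS}. Unlike the other results, it is proved for equality atoms only, and we do not know whether it holds for $(\Q,<)$.

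\begin{theorem}\label{thm:decide}
Given a deterministic one-way register automaton over equality atoms, with no restriction on the use of registers, one can decide whether some single-use automaton recognises the same language.
\end{theorem}

\subsection{From two-way automata to one-way automata}\label{sec:core}

Fix a two-way single-use machine with states $Q$ and $k$ registers. In this section an output instruction only empties its registers. Fix also a word, which may contain endmarkers. A \emph{factor} is a nonempty interval of its positions.

\smallparagraph{Threads and profiles}
An \emph{entry} consists of a side (left or right), a state, and a vector $\beta\in\{\text{yes},\text{no}\}^k$. It defines the following \emph{thread} of a factor $u$. The machine starts in the given state at the given end of $u$. Each register that is nonempty in this state stores its own formal variable. A test whose arguments are all occurrences is an \emph{internal query}, and it gets its true answer. Any other test is \emph{external}, and the $i$-th external test gets the answer $\beta_i$. Each external test destroys a variable, so there are at most $k$ of them. The thread ends when the machine leaves $u$, accepts or rejects. An infinite thread counts as rejecting.

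The \emph{profile} of $u$ records, for each entry, the list of external tests with their arguments, and the outcome. The outcome is ``accept'', ``reject'', or the side, state and register contents on leaving $u$. The \emph{interface} $\Int(u)$ is the set of occurrences mentioned in the profile. Its size is at most
\[
K=2|Q|\,2^k(k^2+k).
\]
The \emph{shape} of $u$ is its profile with each occurrence replaced by its rank, from left to right, in the interface. There are finitely many shapes.

\begin{lemma}\label{lem:product}
Let $u,v$ be adjacent factors. Then $\Int(uv)\subseteq\Int(u)\cup\Int(v)$. There is a procedure which inputs the shapes of $u$ and $v$, adaptively asks queries over $\Int(u)\cup\Int(v)$, and returns the shape and interface of $uv$. Every query it asks is internal to a thread of $uv$. Conversely, every query internal to a thread of $uv$ is either asked, or internal to a thread of $u$ or $v$.
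\end{lemma}
\begin{proof}
A thread of $uv$ is a sequence of visits to $u$ and $v$. Suppose that a visit to $u$ begins with only variables and occurrences from $\Int(u)\cup\Int(v)$ in the registers. For a suitable $\beta$, the visit is a thread of $u$ with these contents substituted for its variables. We find $\beta$ bit by bit. The first $i-1$ bits determine the $i$-th external test, if there is one, and it can be read from the profile of $u$. After substitution, this test either contains a variable, in which case the entry for $uv$ answers it, or it is a query over the two interfaces, which we ask. The recorded outcome gives the beginning of the next visit, which again satisfies the supposition. Visits to $v$ are symmetric. A visit can begin in finitely many ways, counting the number of external tests so far, and a repetition means that the thread loops.
\end{proof}

This lemma gives $2\Rightarrow3$ in Theorem~\ref{thm:main}. Let $h(u)$ be the shape of $u$ together with the atoms in its interface. This is an element of a polynomial set, and $h(uv)$ is a definable function of $h(u)$ and $h(v)$. With an identity added for the empty word, the image $h(\Sigma^*)$ is a monoid, called the \emph{profile monoid}. Acceptance of $w$ is a definable property of $h(w)$. When the automaton is run over $\G_\sigma$, where $\sigma$ is the set of relations it uses, the profile monoid is orbit-finite.

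The proof has a second consequence. Whenever an accepting run on $\ends w=uv$ crosses between $u$ and $v$, its registers store occurrences from $\Int(u)\cup\Int(v)$. Configurations do not repeat, so the number of crossings is bounded. Therefore
\begin{equation}\label{eq:visits}
\text{an accepting run makes a bounded number of steps in each position.}
\end{equation}

\smallparagraph{Nesting}
A one-way automaton cannot simply apply Lemma~\ref{lem:product} after each letter, since it might use one occurrence unboundedly often. The following lemma is the way around this. Call a query \emph{possible} if it is internal to a thread of some factor. Its \emph{span} is the least factor containing its occurrences. A sequence of queries is \emph{nested} if each span extends strictly beyond the previous one on both sides.

\begin{lemma}[Nesting Lemma]\label{lem:nesting}
A nested sequence of possible queries has length at most $2K+1$.
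\end{lemma}
\begin{proof}
Suppose the sequence has at least two queries. Cut the whole word as $uv$, directly after a position in the innermost span. Every other query $g$ in the sequence has occurrences in both $u$ and $v$. We claim that all its occurrences in $v$ belong to $\Int(v)$, or all its occurrences in $u$ belong to $\Int(u)$.

Let $g$ be internal to a thread $\theta$ of some factor. This factor meets both $u$ and $v$, and by symmetry we may assume that $\theta$ starts in $u$. Each visit of $\theta$ to $v$ then starts at the left end of $v$. Once the register contents at the start of the visit are replaced by variables, the visit becomes an initial part of a thread of $v$.

An argument $o$ of $g$ that lies in $v$ was loaded during one of these visits. If $g$ is asked in the same visit, then it is an external test of the thread of $v$, because one of its arguments comes from $u$. Otherwise $o$ is still in a register when the visit returns to $u$. In both cases $o\in\Int(v)$, which proves the claim.

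The queries in the sequence have distinct leftmost occurrences and distinct rightmost occurrences. So there are at most $|\Int(u)|+|\Int(v)|\le 2K$ of them besides the innermost one.
\end{proof}

\smallparagraph{Rounds}
We organise the simulation so that it can be reused for the Krohn-Rhodes theorem. A \emph{round} is given by a classical Mealy machine that reads the tags of a word and \emph{holds} a bounded set of occurrences. The occurrences \emph{available} in a position are those held after the previous position and those in the position itself; the machine refers to them by rank. Its output letter says which available occurrences it will hold next, \emph{lists} some queries over available occurrences, and may carry other finite information. The round extends the tag of each position by this output letter and by the answers to the listed queries.

A round does not see its own answers, but later rounds do. We let each round hold everything that earlier rounds hold. A finite sequence of rounds is \emph{sparse} on a set of inputs if, on these inputs, each occurrence appears in a bounded number of distinct listed queries. The following lemma is proved in Appendix~\ref{ap:kr} by keeping enough copies of each held atom.

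\begin{lemma}\label{lem:rounds}
If a sequence of rounds is sparse on a set of inputs, then on these inputs it agrees with a single-use Mealy machine, and even with a composition of primes in the sense of Section~\ref{sec:kr}.
\end{lemma}

\begin{lemma}[Cascade Lemma]\label{lem:cascade}
There is a sequence of rounds, sparse on all inputs, with the following property. For each position $n$, the prefix ending in $n$ is divided into at most $2K+2$ factors such that:
\begin{enumerate}
\item their interfaces are held after position $n$, and the tag of $n$ gives their shapes and interfaces;
\item every query internal to one of their threads is listed in some position up to $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t=0,\ldots,2K+1$ we cut a prefix of the word into factors called \emph{$t$-blocks}. The invariant is that each $t$-block contains a nested sequence of $t$ possible queries, and that in its last position its interface is available and its profile is known from the tags. The $0$-blocks are the single positions. To know their profiles, an initial round lists all queries within each position. Level $t$ then consists of two rounds. Call a query \emph{short} if it lies within one $t$-block or two consecutive ones.
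\begin{enumerate}
\item The first round holds the interface of the latest $t$-block. When a $t$-block ends, it lists all queries over the interfaces of this block and the previous one.
\item The second round maintains a concatenation $z_t$ of $t$-blocks, initially empty. It stores the shape of $z_t$, holds its interface, and remembers each answer from the first round for as long as the occurrences involved are held.

When a $t$-block $b$ ends, the round runs the procedure of Lemma~\ref{lem:product} on $z_t$ and $b$, unless $z_t$ is empty. It knows the answer to every short query that the procedure may ask, because an occurrence in $\Int(z_t)$ is in the interface of its own $t$-block. If only short queries are asked, then $z_t$ becomes $z_tb$. Otherwise the round lists all queries over $\Int(z_t)\cup\Int(b)$, declares $z_tb$ to be a $(t+1)$-block, and makes $z_t$ empty. The next round can compute the profile of the new block from the answers.
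\end{enumerate}
In the last case, the procedure has asked a possible query that is not short. Its span extends beyond some $t$-block on both sides, so it prolongs the nested sequence in that block. This proves the invariant.

By the Nesting Lemma there are no $(2K+2)$-blocks. Hence the prefix read so far is always $z_{2K+1}\cdots z_1z_0$, and a last round writes down item 1. Item 2 holds for all blocks and all $z_t$, by induction using the last sentence of Lemma~\ref{lem:product}. Finally, on each level an occurrence is involved in at most two lists of the first round and one list of the second. These lists have bounded length, so the sequence is sparse.
\end{proof}

To prove $2\Rightarrow1$, apply the Cascade Lemma to $\ends w$, and add a round that lists all queries over the occurrences available in position $\dashv$. By Lemma~\ref{lem:product}, the last tag now determines the shape of $\ends w$, and hence whether $w$ is accepted. Lemma~\ref{lem:rounds} turns this into a one-way single-use automaton that always halts. By the last sentence of Lemma~\ref{lem:product}, we also see that
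\begin{equation}\label{eq:log}
\text{these rounds list every query asked in the run on $\ends w$.}
\end{equation}

\section{A Krohn-Rhodes decomposition for arbitrary atoms}\label{sec:kr}

Length-preserving functions can be composed \emph{sequentially}, as $g\circ f$, and \emph{in parallel}, as the function $f|g$ that applies $f$ and $g$ to the two tracks of a product alphabet. The Krohn-Rhodes Theorem~\cite{KR} decomposes classical Mealy machines in this way into groups and flip-flops.

One more prime function is introduced in~\cite{BS}, called \emph{atom propagation}. It has input alphabet $\A+\{\epsilon,\downarrow\}$ and output alphabet $\A+\{\bot\}$. It outputs $a\in\A$ in the last position of each factor of the form $a\,\epsilon\cdots\epsilon\downarrow$, and $\bot$ in all other positions. It turns out that no structure requires further primes.

\begin{theorem}\label{thm:kr}
For every structure $\A$, a function is computed by a single-use Mealy machine if and only if it is a sequential and parallel composition of the following \emph{primes}:
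\begin{enumerate}
\item definable length-preserving homomorphisms;
\item classical Mealy machines;
\item atom propagation.
\end{enumerate}
\end{theorem}

Only the first kind of prime uses the relations of $\A$. In a Mealy machine, the arguments of a test can depend on the answers to all earlier tests. The theorem says that a bounded number of stages of this dependence is always enough. The proof is in Appendix~\ref{ap:kr}.

\section{Two-way single-use transducers}\label{sec:transducers}

We compare two-way transducers with four other models. The first three are those of~\cite{BS}, with the relations of $\A$ in place of equality.

\smallparagraph{Streaming string transducers}
This model, based on~\cite{AC}, extends a one-way single-use transducer with string registers. An output instruction writes its letter into a string register. A further instruction concatenates two distinct string registers, empties them, and stores the result in a string register. The output is the content of a designated string register on acceptance.

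\smallparagraph{Regular list functions}
In this model, based on~\cite{BDK}, the datatypes are built from $\A$ and singletons by products, disjoint unions and lists. The basic functions are the atomless constants, the characteristic functions of the relations of $\A$, and the functions listed in~\cite[Section~5]{BS}: projections, coprojections, distributivity, list reversal, flattening, adding and removing the head of a list, grouping a list over a disjoint union into maximal blocks, and prefix products in a finite group. The class is closed under composition, pairing, case distinction, and applying a function to all items of a list.

\smallparagraph{Compositions of simple functions}
Over an alphabet with a separator, \emph{map reverse} reverses each maximal factor without separators, and \emph{map duplicate} repeats each such factor twice.

\smallparagraph{Rigidly guarded \mso{} transductions}
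The \emph{flat form} of a word is obtained by writing each letter as its tag followed by its atoms. A \emph{rigidly guarded \mso{} transduction} defines the flat form of the output inside a fixed number of copies of $\ends w$. Formulas of rigidly guarded \mso{} select some pairs (copy, position), order them linearly, and label each of them. A label is either an output tag or a number $j$, which stands for the $j$-th atom in the underlying input position.

\begin{theorem}\label{thm:transducers}
For every structure $\A$ and every total function $f:\Sigma^*\to\Gamma^*$ with polynomial alphabets, the following are equivalent:
\begin{enumerate}
\item a two-way single-use transducer computes $f$;
\item a streaming string transducer with atoms computes $f$;
\item $f$ is a regular list function with atoms;
\item $f$ is a sequential composition of single-use Mealy machines, definable homomorphisms, map reverse, map duplicate, and the function\footnote{This function is needed only so that the empty input can have a nonempty output.} $w\mapsto w{\dashv}$;
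\item $f$ is a rigidly guarded \mso{} transduction.
\end{enumerate}
\end{theorem}

In particular, all these models are closed under composition. The proof, in Appendix~\ref{ap:transducers}, goes through a normal form: a single left-to-right pass performs all tests, and the rest of the computation only moves atoms around.

\appendix

\section{Mealy machines as compositions of primes}\label{ap:kr}

\subsection{From primes to Mealy machines}\label{ap:feed}

Each prime is a single-use Mealy machine, and a product construction handles parallel composition. For sequential composition we argue as in~\cite{BS}. The second machine loads each atom of its input at most $c$ times, for some constant $c$. Run $c$ copies of the first machine in lockstep. When they output a letter, keep its atoms in their registers, and let each load of the second machine take over an unused copy. The finite control keeps track of the resulting renaming of registers.

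\subsection{Proof of Lemma~\ref{lem:rounds}}

Using homomorphisms and parallel composition, we can apply a prime on an auxiliary track while keeping everything computed so far.

\begin{lemma}\label{lem:fetch}
Suppose that a classical Mealy machine holds occurrences as in a round, and in each position \emph{requests} a bounded list of available occurrences. For each $c$, some composition of primes attaches the requested atoms to each letter, on all inputs where no occurrence is requested more than $c$ times.
\end{lemma}
\begin{proof}
When an occurrence is read, give it a \emph{slot} not used by any other available occurrence. It keeps the slot while it is available, and finitely many slots suffice. For each slot use $c$ tracks of atom propagation. In the position of the occurrence, write its atom on all $c$ tracks. For the $i$-th request of this occurrence from a later position, write $\downarrow$ on track $i$. Write $\epsilon$ everywhere else. A classical Mealy machine computes these instructions and a homomorphism writes the tracks. After propagation, each requested atom is either on a known track or in the current letter, and a homomorphism collects it.
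\end{proof}

Now consider one round of a sparse sequence. Request the occurrences of a query only the first time that the query is listed. Finite memory is enough for this, because an occurrence that stops being held never becomes available again. By sparseness, Lemma~\ref{lem:fetch} applies, and then a homomorphism evaluates the queries. A second classical Mealy machine remembers each answer while its occurrences are held, and repeats it when the query is listed again. Thus each round is a composition of primes. Together with Section~\ref{ap:feed}, this proves Lemma~\ref{lem:rounds}.

\subsection{From Mealy machines to primes}

Fix a single-use Mealy machine with $k$ registers, and apply the Cascade Lemma to it. Consider a position $n$. Up to leaving $n$, the run passes once through each of the at most $2K+2$ factors given by the lemma. As in the proof of Lemma~\ref{lem:product}, we can follow the run through their profiles by adaptively asking at most $k$ queries per factor. These queries are over held occurrences, and each is a query of the actual run.

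Add $k(2K+2)$ rounds, the $j$-th of which lists the $j$-th such query in every position. Afterwards, the tag of $n$ determines the state on leaving $n$, and which held occurrences are in the registers. The next round passes this information to position $n+1$; in the first position it uses the initial configuration. The machine stays in a position for a bounded number of steps. Add that many further rounds, each listing in every position the next query of the run during its stay there.

All queries listed by the added rounds belong to the actual run. This run loads each occurrence a bounded number of times and uses each load at most once. Hence the sequence is still sparse, and it is a composition of primes by Lemma~\ref{lem:rounds}.

The tags now determine, in each position, the output tag and the available occurrences that form the output letter. Each occurrence is output a bounded number of times, so Lemma~\ref{lem:fetch} and a homomorphism produce the output. (On letters that never arise, let this homomorphism return the output of the machine on the original input letter, read as a one-letter word.) This proves Theorem~\ref{thm:kr}.

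\section{Local monoids}\label{ap:local}

In this appendix we prove Theorem~\ref{thm:local}. The atoms are oligomorphic.

\subsection{From local monoids to one-way automata}\label{ap:local-to-aut}

Let $h:\Sigma^*\to M$ be an equivariant morphism into a local monoid with $\ell$ orbits. The \emph{depth} of $m$ is the largest $t$ for which there is a strict chain $m_0\prec\cdots\prec m_t=m$. It is smaller than $\ell$. If a sequence of elements of depth at least $t$ is not weakly smooth, then its product has depth at least $t+1$.

The marked elements form an orbit-finite set. For a local type $\tau$, let
\[
R_\tau=\{(\hat m_1,\hat m_n,m_1\cdots m_n) : \hat m_1,\ldots,\hat m_n\text{ has local type }\tau\}.
\]
This is an equivariant subset of an orbit-finite set, so it has finitely many possible values. For an orbit $o$ of marked pairs we have
\[
R_{\tau o}=\{(\hat x,\hat z,mz) : (\hat x,\hat y,m)\in R_\tau\text{ and }(\hat y,\hat z)\in o\text{ for some }\hat y\}.
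\]
Hence a finite automaton computes $R_\tau$ from $\tau$. Call $\tau$ \emph{good} if the first two coordinates in $R_\tau$ determine the third. Locality says that local types of weakly smooth sequences are good.

As in the Cascade Lemma, we form $t$-blocks for $t<\ell$, starting with the letters of $w$. The image of a $t$-block will have depth at least $t$. It will come with a \emph{description}, consisting of an equivariant partial function $\A^d\to M$ from a fixed finite list, and $d$ occurrences in the block whose atoms this function maps to the image. These atoms support the image, so their order of first appearance gives it a marking, in an equivariant way.

When a $t$-block ends, one round lists all queries over its description and that of the previous $t$-block. For a large enough finite part of the vocabulary, the answers determine the orbit of the marked pair. A second round collects consecutive $t$-blocks into a group. It stores $R_\tau$ for the local type $\tau$ of the group, and holds the descriptions of the first and the latest block. While $\tau$ is good, these data describe the image of the group.

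When a new block makes the local type not good, the extended group is not weakly smooth. The round declares it a $(t+1)$-block and starts a new, empty group. The description of this block consists of the old $R_\tau$, the two held descriptions and the description of the new block. No tests are needed to form it.

There are no $\ell$-blocks, so $w$ is the concatenation of at most $\ell$ unfinished groups. In position $\dashv$, a last round lists all queries over their descriptions. The answers determine the orbit of $h(w)$. The sequence of rounds is sparse, since an occurrence is involved in at most two lists per level and in the last list. Lemma~\ref{lem:rounds} gives the automaton.

Over $(\Q,<)$, orbits and the relations $R_\tau$ can be computed, and so can the syntactic quotient of an orbit-finite monoid~\cite{Boj19}. A nonempty local type $\tau$ belongs to a weakly smooth sequence exactly when, for some $\preceq$-class $C$, all elements in $\tau$ and some product in $R_\tau$ lie in $C$. So locality is a reachability question about finite automata. With item 2 of Theorem~\ref{thm:local}, this gives the decidability claimed after that theorem.

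\subsection{Atoms with free amalgamation}\label{ap:free}

Assume that $\A$ has free amalgamation. We prove item 3. The next two lemmas are instances of known model-theoretic facts, see~\cite{Con}; we include direct proofs.

\begin{lemma}
The structure $\A$ is tame.
\end{lemma}
\begin{proof}
Let $p_T$ consist of the tuples in the $S$-orbit of $\bar b$ that are free from $T$ over $S$. By homogeneity this is a single $T$-orbit, and it has the two required properties.

For least supports, suppose that $S$ and $T$ support $x$. Let $U=S\cap T$ and let $\pi$ be a $U$-automorphism. We show $\pi(x)=x$. An $S$-automorphism moves $T$ to a set $T_1$ with $T_1\setminus U$ free from $S\cup T$ over $S$. Then $T_1$ supports $x$, and $T_1\setminus U$ is free from $T$ over $U$. A $T$-automorphism moves $T_1$ to a set $T_2$ with $T_2\setminus U$ free from $T\cup\pi(T)$ over $T$. Then $T_2$ supports $x$, and $T_2\setminus U$ is free from $T\cup\pi(T)$ over $U$. By homogeneity, some automorphism $\rho$ agrees with $\pi$ on $T$ and fixes $T_2$ pointwise. Hence $\pi(x)=\rho(x)=x$.
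\end{proof}

Let $M$ be an orbit-finite monoid. Write $x\le y$ if $x$ is an infix of $y$, that is, $y\in MxM$.

\begin{lemma}\label{lem:nsop}
If $\pi(x)\le x$ for an automorphism $\pi$, then $x\le\pi(x)$.
\end{lemma}
\begin{proof}
Let $S=\supp x$. Choose a positive power $\rho$ of $\pi$ such that each atom of $S$ is either fixed by $\rho$ or sent outside $S$. Let $U$ be the set of the fixed ones, so $S\cap\rho(S)=\rho(S)\cap\rho^2(S)=U$. A $\rho(S)$-automorphism moves $\rho^2(x)$ to an element $y$ with $\supp y\setminus U$ free from $S\cup\rho(S)$ over $\rho(S)$. Since $\rho^2(x)\le\rho(x)$, we have
\[
y\le\rho(x)\le\pi(x)\le x.
\]
Now $y$ is in the $U$-orbit of $x$, and $\supp y\setminus U$ is free from $S$ over $U$. By homogeneity, some automorphism swaps $x$ and $y$. Hence $x\le y\le\pi(x)$.
\end{proof}

We use Green's relations $\mathcal J,\mathcal R,\mathcal L,\mathcal H$. By Lemma~\ref{lem:nsop}, a weakly smooth sequence is \emph{smooth}: its elements and its product lie in one $\mathcal J$-class.

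A finite set of atoms supports only finitely many elements of $M$, so every element has an idempotent power. The following classical facts therefore apply~\cite{How,Boj13}. If $x\mathrel{\mathcal J}xy$ then $x\mathrel{\mathcal R}xy$, and if $y\mathrel{\mathcal J}xy$ then $y\mathrel{\mathcal L}xy$. A $\mathcal J$-class $J$ that contains some $x$, $y$ and $xy$ also contains an idempotent. For each idempotent $e\in J$, its $\mathcal H$-class $H_e$ is a group, and all $\mathcal H$-classes in $J$ have its cardinality. Moreover, every $x\in J$ equals $ab$ for some $a\in R_x\cap L_e$ and $b\in R_e\cap L_x$, where $R_x$ and $L_x$ denote the $\mathcal R$-class and $\mathcal L$-class of $x$.

The next lemma follows the treatment of orbit-finite groups in~\cite{CLP}.

\begin{lemma}\label{lem:H}
In a $\mathcal J$-class with an idempotent, every support of an $\mathcal H$-class supports all elements of this $\mathcal H$-class.
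\end{lemma}
\begin{proof}
Let $e$ be the idempotent and $E=\supp e$. Choose $g\in H_e$ with $|\supp g\setminus E|$ maximal, and $g'$ in its $E$-orbit with $\supp g\cap\supp g'\subseteq E$. From $g=(gg')g'^{-1}$ and $g'=g^{-1}(gg')$ we see that $\supp(gg')$ contains both $\supp g\setminus E$ and $\supp g'\setminus E$. By maximality these sets are empty. So $E$ supports all elements of $H_e$, and all $\mathcal H$-classes in the $\mathcal J$-class are finite.

If $T$ supports such an $\mathcal H$-class, then its elements have finite $T$-orbits. An atom outside $T$ has an infinite $T$-orbit, so it cannot belong to their least supports.
\end{proof}

We now show that $M$ is local. The idempotent chosen below plays the role of the placeholders in~\cite{BS}. Let $\hat x_1,\ldots,\hat x_n$ and $\hat y_1,\ldots,\hat y_n$, where $n\ge2$, both have the local type of one smooth sequence, and let $\hat x_1=\hat y_1$ and $\hat x_n=\hat y_n$. Then all $x_i$, $y_i$ and $x_ix_{i+1}$ lie in one $\mathcal J$-class $J$. Its least support $S$ is contained in the least support of each of its elements.

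Choose automorphisms $\gamma_i$ that map $(\hat x_i,\hat x_{i+1})$ to $(\hat y_i,\hat y_{i+1})$. Because of the markings, $\gamma_{i-1}$ and $\gamma_i$ agree on $\supp x_i$, while $\gamma_1$ fixes $\supp x_1$ and $\gamma_{n-1}$ fixes $\supp x_n$ pointwise. In particular, all $\gamma_i$ are $S$-automorphisms.

Choose an idempotent $e\in J$ such that $\supp e\setminus S$ is free over $S$ from the union of all $\supp x_i$ and $\supp y_i$. By homogeneity, we can change each $\gamma_i$ outside $\supp x_i\cup\supp x_{i+1}$ so that it fixes $\supp e$ pointwise.

Write $x_i=a_ib_i$ with $a_i\in R_{x_i}\cap L_e$ and $b_i\in R_e\cap L_{x_i}$. By Lemma~\ref{lem:H}, the set $\supp x_i\cup\supp e$ supports $a_i$ and $b_i$. Hence $y_i=\gamma_{i-1}(a_i)\gamma_i(b_i)$ for $1<i<n$. The element $b_ia_{i+1}$ is an infix of $x_ix_{i+1}$, so it lies in $J$ and therefore in $H_e$. By Lemma~\ref{lem:H} again, $\gamma_i$ fixes it. Thus
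\begin{align*}
y_1\cdots y_n&=\gamma_1(a_1)\,\gamma_1(b_1a_2)\cdots\gamma_{n-1}(b_{n-1}a_n)\,\gamma_{n-1}(b_n)\\
&=a_1(b_1a_2)\cdots(b_{n-1}a_n)b_n=x_1\cdots x_n.
\end{align*}

\subsection{From automata to local monoids}

Let a single-use automaton over an oligomorphic $\A$ use the relations $\sigma$. Embed the $\sigma$-reduct of $\A$ into $\G_\sigma$. The profile monoid over $\A$ is orbit-finite, and it becomes a submonoid of the profile monoid over $\G_\sigma$. The latter is local by Section~\ref{ap:free}.

On any finite set of atoms, an automorphism of $\A$ agrees with an automorphism of $\G_\sigma$. So a weakly smooth sequence over $\A$ is weakly smooth over $\G_\sigma$. The elements of these monoids are tagged tuples, and over $\G_\sigma$ we mark each one by its atoms in order of first appearance. With these markings, sequences that had the same local type over $\A$ have the same local type over $\G_\sigma$, and equal ends remain equal. Hence the profile monoid over $\A$ is local. This completes item 1.

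\subsection{The syntactic monoid}

Equivariant submonoids of local monoids are local. The syntactic monoid is an equivariant quotient of the image of any recognising morphism. So item 2 follows from item 1 and the next lemma.

\begin{lemma}
Let $\A$ be tame and let $g:N\to M$ be a surjective equivariant morphism of orbit-finite monoids. If $N$ is local, then so is $M$.
\end{lemma}
\begin{proof}
We begin with a remark on tameness. Fix $S$, $\bar b$ and the orbits $p_T$. For an automorphism $\alpha$ and a finite $T\supseteq\alpha(S)$, call the tuples in $\alpha(p_{\alpha^{-1}(T)})$ \emph{$\alpha$-generic for $T$}. They form one $T$-orbit, which depends only on $T$ and the restriction of $\alpha$ to $S$. They are also $\alpha$-generic for every subset of $T$ that contains $\alpha(S)$. It follows that:
\begin{itemize}
\item[$(*)$] if $\bar c$ is $\alpha$-generic for $T$, and $\bar d$ is $\gamma\alpha$-generic for $\gamma(T)$, then some automorphism agrees with $\gamma$ on $T$ and maps $\bar c$ to $\bar d$.
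\end{itemize}

For $j=0,1,2$, let $\hat m^j_1,\ldots,\hat m^j_n$ be marked sequences in $M$ with the same local type. Assume that sequence $0$ is weakly smooth, that sequences $1$ and $2$ have the same ends, and that $n\ge3$, since otherwise there is nothing to prove. We lift all three sequences to $N$.

Let $C$ be the $\preceq$-class that contains all $m^0_i$ and their product. Choose a $\preceq$-maximal $d\in g^{-1}(C)$. Since $g(d)\preceq m^0_i$ and $g$ is surjective, each $m^0_i$ has a preimage $x_i\succeq d$. Let $S_i=\supp m^0_i$, let $\bar b_i$ enumerate $\supp x_i\setminus S_i$, and fix orbits $p_T$ for $S_i$ and $\bar b_i$. Mark $x_i$ by the marking of $m^0_i$ followed by $\bar b_i$. Let $\alpha^j_i$ be an automorphism that maps $\hat m^0_i$ to $\hat m^j_i$.

Process the indices in the order $i=2,3,\ldots,n,1$. Let $T$ contain the least supports of all elements in the three sequences, and of all lifts chosen for earlier indices. Define the lift $\hat x^j_i$ as the image of $\hat x_i$ under an automorphism that agrees with $\alpha^j_i$ on $S_i$, and maps $\bar b_i$ to a tuple that is $\alpha^j_i$-generic for $T$. Then $g(x^j_i)=m^j_i$. For $i\in\{1,n\}$, the automorphisms $\alpha^1_i$ and $\alpha^2_i$ agree on $S_i$, so we can take $\hat x^1_i=\hat x^2_i$.

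The three lifted sequences have the same local type. Indeed, start with an automorphism that maps $(\hat m^0_i,\hat m^0_{i+1})$ to $(\hat m^j_i,\hat m^j_{i+1})$. Apply $(*)$ with $T=S_i\cup S_{i+1}$ to the one of the two indices that was processed earlier. Then add the support of its lift to $T$, and apply $(*)$ to the other index. The result maps $(\hat x^0_i,\hat x^0_{i+1})$ to $(\hat x^j_i,\hat x^j_{i+1})$.

The elements $x^0_i$ and their product lie in $g^{-1}(C)$ and are $\succeq d$. By maximality they are all equivalent to $d$, so the lifted sequence $0$ is weakly smooth. Since $N$ is local, the lifted sequences $1$ and $2$ have the same product. Applying $g$ finishes the proof.
\end{proof}

\section{Equivalence of the transducer models}\label{ap:transducers}

In this appendix we prove Theorem~\ref{thm:transducers}. We use two published results.
\begin{itemize}
\item For equality atoms, items 1--4 are equivalent~\cite[Section~5]{BS}.
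\item Over finite alphabets, every \mso{} transduction is computed by a deterministic two-way transducer that produces each output position while its head is on the underlying input position~\cite{EH,Boj14}.
\end{itemize}
Call a rigidly guarded \mso{} transduction \emph{test-free} if it has no guarded tests. By the second result, it is computed by a two-way single-use transducer without tests, which loads the atoms of the flat form from under its head and assembles them into letters. By the first result, a total test-free transduction satisfies all of items 1--5.

By rewriting $f|g$ as $(f|\mathrm{id})\circ(\mathrm{id}|g)$, a composition of primes becomes a sequential composition of definable length-preserving homomorphisms and functions $p|\mathrm{id}$, where $p$ is a classical Mealy machine or atom propagation. The functions $p|\mathrm{id}$ are test-free transductions. For atom propagation this is because each atom is propagated to at most one position.

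\subsection{From two-way transducers to the other models}

\begin{lemma}[Normal form]
If $f$ satisfies item 1, then $f(w)=e(\mu(\ends w))$ for some composition of primes $\mu$ and some total test-free transduction $e$.
\end{lemma}
\begin{proof}
Let $\mu$ implement the rounds from~\eqref{eq:log}. On the tags of $\mu(\ends w)$, an \mso{} formula can trace a held occurrence back to its position. So it can express that a given query was listed, and with which answer.

By~\eqref{eq:visits}, the accepting run can be encoded by labelling each position with the bounded list of steps made there, each with a pointer to the next step. Call a labelling valid if it describes a single path from the initial configuration to acceptance that respects the instructions and tags, and if every test on this path follows a listed query and its answer. Here the arguments of a test are found by following the path back to the last loads of its registers. Validity is \mso{} definable on the tags. The actual run is valid by~\eqref{eq:log}, and by determinism no other path is.

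The transduction $e$ represents each output tag by the step that outputs it, and each output atom by the step that loaded it. By the single-use restriction, no step is used twice. The order and the labels are \mso{} definable from the run. On inputs without a unique valid path, $e$ outputs the empty word.
\end{proof}

The function $w\mapsto\ends w$ is also test-free, so the lemma gives $1\Rightarrow4$.

For $1\Rightarrow2$, take a streaming string transducer for $e$, and feed it with the Mealy machine $\mu$ as in Section~\ref{ap:feed}.

For $1\Rightarrow3$ and $1\Rightarrow5$, note that $f$ is a sequential composition of test-free transductions and definable length-preserving homomorphisms. A definable function on letters is built from projections, coprojections, constants, pairing, relations, distributivity and case distinction. So such homomorphisms are regular list functions, which proves $1\Rightarrow3$. They are also transductions, using the guards $x_1=\cdots=x_r$.

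It remains to see that rigidly guarded \mso{} transductions are closed under composition. We use the usual substitution of formulas, and only guarded tests need attention. Consider a test of the second transduction with guard $\varphi(x_1,\ldots,x_r)$. The atom $x_i.j_i$ is represented in the first transduction by a copy $c_i$ of an input position $y_i$, with some label $l_i$. Fix all $c_i$ and $l_i$, and let $\psi(y_1,\ldots,y_r)$ say that the $y_i$ arise in this way from a tuple satisfying $\varphi$. By induction, $\psi$ is a formula of the logic. It is rigid: $y_i$ determines $x_i$, which determines all of $\bar x$, and hence all of $\bar y$. The test translates into a finite disjunction of formulas that quantify the positions $\bar y$ corresponding to $\bar x$, and assert $\psi(\bar y)\wedge R(y_1.l_1,\ldots,y_r.l_r)$.

\subsection{From the other models to two-way transducers}

\smallparagraph{Compositions}
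For $4\Rightarrow1$, by Theorem~\ref{thm:kr} it is enough to show that if $f$ satisfies item 1 then so does $f\circ g$, for each $g$ below. We simulate $f$ on $g(w)$, keeping the head on the position of $w$ that produced the current letter.
\begin{itemize}
\item For a definable homomorphism, compute the image of the current letter with spare registers, store the offset within this image in the state, and skip letters with empty image. Appending an endmarker is handled in the state.
\item For map reverse, swap the two directions inside a block. For map duplicate, remember which copy of the block is being read. In both cases, a jump to the other end of a block is a scan to the next separator or endmarker.
\item For atom propagation on one track, the letter in a position marked $\downarrow$ is found by walking left over the letters $\epsilon$. The head returns by walking right to the first letter other than $\epsilon$.
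\item For a classical Mealy machine on one track, we need its state in the current position. The procedure of Hopcroft and Ullman~\cite{HU} lets a two-way finite automaton maintain the state of a one-way automaton under moves in both directions. It reads only tags and does not touch the registers.
\end{itemize}
Thus items 1 and 4 are equivalent, and item 1 is closed under composition. We use this in the remaining implications.

\smallparagraph{Streaming string transducers}
For $2\Rightarrow1$, a one-way single-use transducer prints the list of instructions on string registers that are performed in the run. A streaming string transducer without tests executes this list. The latter satisfies item 1 by the theorem for equality atoms.

\smallparagraph{List functions}
For $3\Rightarrow1$, write values as bracketed words, as in~\cite{BS}, and use induction on the derivation. Being well formed is a regular property of the tags, so all functions can be made total. The relations of $\A$ are single tests, and the other basic functions are treated in~\cite{BS}. For pairing, case distinction and lifting to lists, run the given transducers one after another on the appropriate factors. Composition was treated above.

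\smallparagraph{Transductions}
For $5\Rightarrow1$, we eliminate the guarded tests, innermost first. For each of them we extend the tags of $\ends w$, by a function from item 1, so that the test becomes an ordinary \mso{} formula on the tags. What remains at the end is a test-free transduction, which we make total by giving it empty output where it is ill defined.

Suppose that the guard $\varphi(x_1,\ldots,x_r)$ is already an ordinary \mso{} formula. We may assume that it implies the existence of the tested atoms. Take a deterministic finite automaton for $\varphi$. Fix a cut of the word, and consider the satisfying tuples with coordinates on both sides. Suppose that two of them have the same set of coordinates on the left, and give the same state at the cut. Then the left part of one and the right part of the other form a satisfying tuple. By rigidity this tuple equals both. Hence a bounded number of satisfying tuples cross each cut, and each position lies in a bounded number of their spans.

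Therefore the satisfying tuples can be coloured with a bounded number of colours, so that tuples of the same colour have disjoint spans. Mark a position with $(c,i)$ if it is the $i$-th coordinate of a tuple of colour $c$. The lexicographically least such marking is \mso{} definable, so a test-free transduction computes it. A single-use Mealy machine with $r$ registers per colour now loads the marked atoms. Whenever it has all $r$ atoms of a colour, it performs the test and writes the answer in the tag. This eliminates the guarded test.

\section{Deciding the single-use property}\label{ap:decide}

In this appendix we prove Theorem~\ref{thm:decide}. The atoms have equality only.

A deterministic register automaton can be effectively minimised as an orbit-finite automaton~\cite{BKL,Boj19}, and the transition monoid of the minimal automaton is the syntactic monoid. By Theorem~\ref{thm:local}, it is enough to solve the following problem. Given an orbit-finite state space $Q$ with an equivariant action of $\Sigma^*$, decide whether the transition monoid $M$ is orbit-finite.

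The elements of $M$ are finitely supported functions on $Q$, written on the right. They can be composed and compared effectively, and their least supports can be computed. The monoid is orbit-finite exactly when these supports have bounded size~\cite[Appendix~A]{BS}. We will compute a number $B$ such that, \emph{if} $M$ is orbit-finite, then all least supports in $M$ have size at most $B$. This suffices. Generate the orbits of $M$ by increasing word length, until either no new orbit appears or a least support exceeds $B$. One of the two must happen.

\smallparagraph{Reducing the dimension}
The algorithm is recursive in the maximal size $k$ of least supports in $Q$. If $k=0$, then $Q$ and $M$ are finite. Otherwise we use name abstraction~\cite{Pit}. Write $\langle a\rangle q$ for the pair $(a,q)$, taken up to renaming $a$ to an atom outside $\supp q$. Let
\[
Q'=\{\langle a\rangle q : q\in Q,\ a\in\supp q\}+\{\bot\}.
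\]
Least supports in $Q'$ have size at most $k-1$.

Each $m\in M$ induces a function $m'$ on $Q'$, which fixes $\bot$. To apply it to $\langle a\rangle q$, choose the representative with $a\notin\supp m$. The result is $\langle a\rangle(qm)$ if $a\in\supp(qm)$, and $\bot$ otherwise. Since $\supp(qm)\subseteq\supp q\cup\supp m$, such an atom cannot come back once it is lost. Hence $m\mapsto m'$ is an equivariant morphism onto the transition monoid $M'$ of an action on $Q'$. The definition gives:
\begin{itemize}
\item[$(\dagger)$] if $m_1'=m_2'$, and $a\in\supp(qm_1)$ is outside $\supp m_1\cup\supp m_2$, then $qm_1=qm_2$.
\end{itemize}
Run the algorithm on $Q'$. If $M'$ is not orbit-finite, then neither is $M$. Otherwise we learn the number $\ell$ of its orbits.

\begin{lemma}\label{lem:bound}
Suppose that $M$ is orbit-finite, that $x,y,z\in M$, and that $x',y',z'$ is smooth in $M'$. Let $T=\supp x\cup\supp z$, and let $Q_T$ be the finite set of states supported by $T$. Then $|\supp(xyz)|\le|T|+k|Q_T|$.
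\end{lemma}
\begin{proof}
Let $c=(xyz)'$. Since $M'$ is local, we have $(x\tilde yz)'=c$ for every $\tilde y$ in the $T$-orbit of $y$. In particular $T$ supports $c$. By smoothness, $x'=cs'$ and $z'=tc$ for some $s\in M$ and $t\in M'$.

Let $q$ be a state with $qx\notin Q_T$. We claim that $qx\tilde yz$ is the same for all $\tilde y$ in the $T$-orbit of $y$. Choose $a\in\supp(qx)\setminus T$. After applying a $T$-automorphism to $s$, we may assume that $a\notin\supp s$. Fix $y_0$ in the $T$-orbit of $y$ with $a\notin\supp y_0$. We show that $qx\tilde yz=qxy_0z$.

Let $n$ exceed the size of all least supports in $M$. Take distinct atoms $b_1,\ldots,b_n$ outside $T\cup\{a\}$ and outside the least supports of $s$, $y_0$ and $\tilde y$. Let $y_i$ be the image of $\tilde y$ under the transposition of $a$ and $b_i$, and put
\[
W=x\,(y_1zs)\cdots(y_nzs)\,y_0z.
\]
None of the factors has $a$ in its least support, so $a\notin\supp W$. By the choice of $n$, some $b_j$ is also outside $\supp W$. The transposition of $a$ and $b_j$ therefore fixes $W$. It turns $y_j$ into $\tilde y$ and fixes all other factors, so
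\[
W=l\,\tilde yz\,r,\qquad l=x\,(y_1zs)\cdots(y_{j-1}zs),\qquad r=s\,(y_{j+1}zs)\cdots(y_nzs)\,y_0z.
\]
Since $(xy_izs)'=cs'=x'$ for all $i\ge0$, we have $l'=x'$ and $W'=c$. It follows that $cr'=c$, and so $(zr)'=tcr'=z'$.

Now apply $(\dagger)$ four times. First, $qx=qxy_0zs$, which shows that $a\in\supp(qxy_0z)$. Second, $qxy_0z=qW$. Third, $qx=ql$, and so $qW=qx\tilde yzr$. Fourth, the least support of this last state contains $a$, so $(\dagger)$ applies to the state $qx\tilde y$ and the elements $zr$ and $z$. It gives $qx\tilde yzr=qx\tilde yz$, and the claim follows.

Let $T'$ be the union of $T$ and the sets $\supp(pyz)$ for $p\in Q_T$, and let $\pi$ be a $T'$-automorphism. Then $\pi(xyz)=x\,\pi(y)\,z$. If $p=qx$ is in $Q_T$, then $p\,\pi(y)\,z=\pi(pyz)=pyz$. If it is not, then $qx\,\pi(y)\,z=qxyz$ by the claim. So $T'$ supports $xyz$.
\end{proof}

\smallparagraph{The bound}
Assume that $M$ is orbit-finite. If $Q$ has $N$ orbits, then $|Q_T|\le N(|T|+1)^k$. Put
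\[
F(n)=2n+kN(2n+1)^k.
\]
Consider a sequence in $M$ whose image in $M'$ is smooth, and whose elements have supports of size at most $n$. Its product has a support of size at most $F(n)$. This is clear for length at most two, and otherwise it is Lemma~\ref{lem:bound}, with $y$ the product of the inner elements.

Let $B_0$ be the maximal number of atoms in a letter, and let $B_{t+1}=F(B_t)+B_t$. Given a word, call its letters $0$-blocks. Scan the $t$-blocks from left to right, and close the current group as a $(t+1)$-block as soon as its images in $M'$ are no longer smooth. By induction, a $t$-block has depth at least $t$ in $M'$, in the sense of Section~\ref{ap:local-to-aut}, and its image in $M$ has a support of size at most $B_t$. There are no $\ell$-blocks, so the word is the concatenation of the unfinished groups on levels $t<\ell$. Its image in $M$ therefore has a support of size at most
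\[
B=F(B_0)+\cdots+F(B_{\ell-1}).
\]
This number is computable from $Q$, $\Sigma$ and $\ell$, which completes the proof of Theorem~\ref{thm:decide}.

\end{document}
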